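\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\HT}{\mathrm{HT}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Transcendence without $p$-adic Hodge theory]{Transcendence of the Hodge-Tate filtration without $p$-adic Hodge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Howe's $p$-adic analog of Schneider's theorem, which characterizes one-dimensional $p$-divisible groups with complex multiplication by their Hodge-Tate periods. The original proof rests on Tate's full faithfulness theorem and on the Scholze-Weinstein classification. We replace the first by counting the irreducible factors of a division polynomial, and the second by orthogonality of characters on a finite group. Beyond standard facts about formal groups, we need only Cartier duality and the existence of Lubin-Tate groups.
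\end{abstract}

\maketitle

\section{Introduction}

\subsection{Transcendence of complex periods}
A complex elliptic curve can be given by an equation or by a lattice of periods. The two descriptions are simultaneously algebraic only in the presence of complex multiplication (CM).

\begin{theorem}[Schneider \cite{Schneider}]
Let $E=\CC/(\ZZ+\ZZ\tau)$. The numbers $\tau$ and $j(E)$ are both algebraic exactly when $\tau$ is quadratic, that is, exactly when $E$ has CM.
\end{theorem}

\subsection{The theorem for $p$-divisible groups}
Let $C$ be a complete algebraically closed extension of $\QQ_p$, and let $G$ be a one-dimensional $p$-divisible group over $\Oc_C$. Choose a coordinate $X$ on its connected part $G^\circ$. A \emph{character} of $G$ is an element $t$ of
\[ T_pG^\vee=\Hom(G,\mu_{p^\infty}). \]
On $G^\circ$ it is given by a series $t(X)\in 1+X\Oc_C[[X]]$, and its \emph{Hodge-Tate period} is $t'(0)$, the value of $dt/t$ on the tangent vector $\partial/\partial X$ at the origin. The periods form a $\ZZ_p$-module
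\[ \Lambda_G\subset \Oc_C. \]
The periods of a basis of $T_pG^\vee$ are homogeneous coordinates for the Hodge-Tate filtration $\HT(G)$. Its field of definition $\QQ_p(\HT(G))$ is therefore generated by the ratios of the non-zero elements of $\Lambda_G$, and is independent of $X$. The group $G$ \emph{has CM} if $\End(G)\otimes\QQ_p$ has a commutative semisimple subalgebra whose dimension is the height $\hgt G$.

The purpose of this note is to give a simpler proof of the following result.

\begin{theorem}[Howe {\cite[Theorem 1.2]{Howe}}]\label{thm:main}
For a one-dimensional $p$-divisible group $G$ over $\Oc_C$, these conditions are equivalent:
\begin{enumerate}
\item $G$ has a model over $\Oc_L$ for some complete discretely valued subfield $L\subset C$ containing $\QQ_p(\HT(G))$.
\item $\QQ_p(\HT(G))$ has degree $\hgt G^\circ$ over $\QQ_p$.
\item $G$ has CM.
\end{enumerate}
\end{theorem}

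There is no restriction on $p$, on $C$, or on the residue field of $L$.

\subsection{Earlier proofs}
The proof in \cite{Howe} combines two deep theorems. One is the full faithfulness of the Tate module over $\Oc_L$, which Tate \cite{Tate} derives from the Hodge-Tate decomposition. The other is the classification of $p$-divisible groups over $\Oc_C$ by Scholze and Weinstein \cite{SW}, due to Fargues \cite{Fargues} for one-dimensional formal groups. Howe and Klevdal \cite{HK} extend the characterization of CM to higher dimensions by Tannakian methods in $p$-adic Hodge theory. Cheng and Howe \cite{CH} prove an equal characteristic analog, whose proof we have not been able to compare with ours. They point out that the height two case is much older than \cite{Howe}. It appears to go back to an example in Serre's study of Hodge-Tate modules \cite[p.~162]{Serre79}, a study which builds on the theory of Sen.

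Our proof uses none of these results, nor the Hodge-Tate decomposition or exact sequence. Suppose $G$ is connected of height $h$, and let $d$ be the rank of the ring of scalars preserving $\Lambda_G$. Each of the three conditions turns out to say that $d=h$, and there are two steps of substance.
\begin{itemize}
\item Under (1), the division polynomial of degree $p^{nh}-1$ has $O(n)$ irreducible factors over $L$, each of degree at most $p^{nd}$. Thus $d=h$. This takes the place of Tate's theorem.
\item A scalar preserving $\Lambda_G$ comes from an endomorphism of $G$. This follows from one Fourier inversion on $G[p^n]$, and takes the place of the classification.
\end{itemize}

\begin{remark}
Several ideas are borrowed. From \cite{Howe} we keep the reduction to the connected case, the observation that under (1) the Galois group acts through the stabilizer of the filtration, and the comparison with a Lubin-Tate group. Using ramification to show that torsion points of a one-dimensional formal group have large Galois orbits goes back to Serre \cite{Serre67}. The statement of Lemma~\ref{lem:hom} is a case of the full faithfulness in \cite{Fargues,SW}, and the idea of recovering a group from its characters is due to Tate and Fargues; what we contribute is the direct proof. Character sums over torsion points are familiar from $p$-adic Fourier theory (cf.\ \cite{ST}). Lemma~\ref{lem:inv} and the product $u$ in Section~\ref{sec:proofs} are classical (cf.\ \cite{Lubin,Coleman}).
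\end{remark}

\subsection{Outline}
Section~\ref{sec:rec} lists the standard facts we use, and Section~\ref{sec:proofs} contains the proof of Theorem~\ref{thm:main}. Section~\ref{sec:gen}, which is not needed for that proof, draws a quantitative statement from the same count.

\section{Recollections}\label{sec:rec}

Let $\mm$ be the maximal ideal of $\Oc_C$, and normalize $|p|=1/p$. A power series over $C$ is \emph{integral} if its coefficients lie in $\Oc_C$. The \emph{Weierstrass degree} of an integral series is the order of vanishing of its reduction modulo $\mm$. We use Weierstrass preparation and division, and the fact that the Gauss norm $\|\sum a_iX^i\|=\sup|a_i|$ is multiplicative on series with bounded coefficients.

\subsection{Formal groups}
By a \emph{formal group of height $h$} we mean a one-dimensional commutative formal group law $G$ for which $[p]_G$ has Weierstrass degree $p^h$. Over $\Oc_L$ or $\Oc_C$, these are the connected one-dimensional $p$-divisible groups of height $h$, equipped with a coordinate (\cite[\S2.2]{Tate}, \cite[Chapter II]{Messing}). We write $G[p^n]$ for the group of zeros of $[p^n]_G$ in $\mm$.

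The logarithm $\log_G$ has derivative in $1+X\Oc_C[[X]]$. Therefore
\begin{equation}\label{eq:log}
\|\log_G(bX)\|<\infty \text{ for } b\in\mm, \qquad \exp_G(pX)\text{ is integral}.
\end{equation}
For the second claim, note that $p^{-1}\exp_G(pX)$ is the inverse under composition of $p^{-1}\log_G(pX)\in X+X^2\Oc_C[[X]]$.

The homomorphisms $G\to H$ over $\Oc_C$ are the integral series of the form $f=\exp_H(a\log_GX)$ with $a\in C$. By the chain rule, $f'$ is $a$ times a unit of $\Oc_C[[X]]$. We call $f$ an \emph{isogeny} if its Weierstrass degree is finite.

\begin{lemma}\label{lem:inv}
Let $f:G\to H$ be an isogeny with kernel $N\subset\mm$. Then $f$ has Weierstrass degree $\#N$, and any integral series $\phi$ with $\phi(X+_G\xi)=\phi(X)$ for all $\xi\in N$ lies in $\Oc_C[[f]]$.
\end{lemma}

\begin{proof}
The zeros of $f$ are simple, so $f$ is a unit times $\prod_{\xi\in N}(X-\xi)$. Since $\phi-\phi(0)$ vanishes on $N$, we have $\phi=\phi(0)+f\phi_1$, where $\phi_1$ is again integral and invariant. Iterating expands $\phi$ in powers of $f$.
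\end{proof}

\subsection{Cartier duality}
Let $G$ be a formal group of height $h$. For $\lambda\in C$ put $t_\lambda=t^G_\lambda=\exp(\lambda\log_GX)$. The characters of $G$ are the integral series of this form, so
\[ \Lambda_G=\{\lambda\in C : t_\lambda\text{ is integral}\}. \]
Cartier duality \cite[\S2.3 and \S4]{Tate} says that $\Lambda_G$ is free of rank $h$ over $\ZZ_p$, and that
\begin{equation}\label{eq:pairing}
\Lambda_G/p^n\Lambda_G\times G[p^n]\longrightarrow\mu_{p^n}(C),\qquad(\lambda,x)\longmapsto t_\lambda(x)
\end{equation}
is a perfect pairing of finite groups.

If the group law has coefficients in $\Oc_L$, the torsion points of $G^\vee$ are algebraic over $L$, so the characters have coefficients in the completion of $\overline L\subset C$. The group $\Gal(\overline L/L)$ acts isometrically on this field. By the formula for $t_\lambda$, it preserves $\Lambda_G$, and
\begin{equation}\label{eq:galois}
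\sigma(t_\lambda(x))=t_{\sigma\lambda}(\sigma x)\qquad(\lambda\in\Lambda_G,\ x\in G[p^n]).
\end{equation}

\subsection{Lubin-Tate groups}
We need only their existence.

\begin{theorem}[Lubin-Tate \cite{LT}]\label{thm:LT}
If $[K:\QQ_p]=h$, there is a formal group of height $h$ over $\Oc_K$ such that every element of $\Oc_K$ is the derivative at $0$ of an endomorphism.
\end{theorem}

\section{Proofs}\label{sec:proofs}

We first show that periods detect homomorphisms. The point is that, up to a fixed denominator, every function on a formal group can be written in terms of characters and multiplication by $p^n$.

\begin{lemma}\label{lem:hom}
Let $G$ and $H$ be formal groups over $\Oc_C$, and let $a\in C$. The series $f=\exp_H(a\log_GX)$ is integral if and only if $a\Lambda_H\subset\Lambda_G$.
\end{lemma}

\begin{proof}
We have $t^H_\lambda\circ f=t^G_{a\lambda}$, so the condition is necessary. Suppose it holds. Fix $b\in\mm$ and put $g(X)=f(bX)$. Then $t^H_\lambda\circ g$ is integral for all $\lambda\in\Lambda_H$. By \eqref{eq:log}, we can also fix $n$ so large that
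\[ [p^n]_H\circ g=\exp_H\bigl(p^na\log_G(bX)\bigr) \]
is integral.

Let $q=\#H[p^n]$, and let $\lambda$ run through representatives of $\Lambda_H/p^n\Lambda_H$. For every $\phi\in\Oc_C[[Y]]$,
\begin{equation}\label{eq:fourier}
q\,\phi(Y)=\sum_\lambda t^H_\lambda(Y)\sum_{\xi\in H[p^n]}t^H_{-\lambda}(Y+_H\xi)\,\phi(Y+_H\xi).
\end{equation}
Indeed, the coefficient of $\phi(Y+_H\xi)$ on the right is $\sum_\lambda t^H_{-\lambda}(\xi)$, which by \eqref{eq:pairing} is $q$ for $\xi=0$ and zero otherwise. Each inner sum is integral and invariant under translation by $H[p^n]$, so by Lemma~\ref{lem:inv} it is an integral series in $[p^n]_H(Y)$. Hence the right side of \eqref{eq:fourier} remains integral after the formal substitution $Y=g(X)$.

Taking $\phi=Y^k$, we find that $qg^k$ is integral for every $k\geq1$. Thus $g$ is bounded and $\|g\|^k\leq|q|^{-1}$ for all $k$, which gives $\|g\|\leq1$. Letting $|b|\to1$ shows that $f$ is integral.
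\end{proof}

Next we dispose of the \'etale part.

\begin{lemma}\label{lem:conn}
Each condition of Theorem~\ref{thm:main} holds for $G$ if and only if it holds for $G^\circ$.
\end{lemma}

\begin{proof}
As $C$ is algebraically closed, $G/G^\circ\cong(\QQ_p/\ZZ_p)^r$ for some $r$, and the module $T_pG=\Hom(\QQ_p/\ZZ_p,G)$ surjects onto $T_p(G/G^\circ)$. Lifting a basis gives
\[ G\cong G^\circ\times(\QQ_p/\ZZ_p)^r. \]
So $\Lambda_G=\Lambda_{G^\circ}$, which settles (2). A model of $G^\circ$ gives a model of $G$ by taking the product, and the connected part of a model of $G$ is a model of $G^\circ$. This settles (1).

If $G^\circ$ has CM by $A$, then $G$ has CM by $A\times\QQ_p^r$. Conversely, let $G$ have CM by a product of fields $A$. The $A$-module $T_pG\otimes\QQ_p$ is faithful and has the same dimension as $A$, so it is isomorphic to $A$. Its submodule $T_pG^\circ\otimes\QQ_p$ corresponds to the product of some of the factors of $A$, and $G^\circ$ has CM by that product.
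\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:conn} we may take $G$ to be a formal group, of height $h$. Put
\[ \Lambda=\Lambda_G,\qquad V=\Lambda[1/p],\qquad R=\{a\in C: a\Lambda\subset\Lambda\},\qquad K=R[1/p]. \]
Then $K=\{a\in C:aV\subset V\}$. For a fixed non-zero $\lambda_1\in\Lambda$ we have $R\subset\lambda_1^{-1}\Lambda$, and
\begin{equation}\label{eq:chain}
K\ \subset\ \lambda_1^{-1}V\ \subset\ \QQ_p(\HT(G)).
\end{equation}
So $R$ is free over $\ZZ_p$ of some rank $d\leq h$, and $K$ is a field of degree $d$. We show that each of the three conditions is equivalent to $d=h$.

\medskip\noindent\emph{Condition} (2).
The middle term of \eqref{eq:chain} has dimension $h$ and generates the field on the right. If $d=h$, it equals the field $K$, so $\QQ_p(\HT(G))=K$ and (2) holds. If (2) holds, it equals $\QQ_p(\HT(G))$. This field then preserves $V$, so it equals $K$ and $d=h$.

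\medskip\noindent\emph{Condition} (3).
By Lemma~\ref{lem:hom}, the derivative at $0$ identifies $\End(G)$ with $R$. So $G$ has CM if and only if $d=h$.

\medskip\noindent\emph{Condition} (1) \emph{implies $d=h$.}
A change of coordinate rescales $\Lambda$ and does not change $R$, so we may assume that the group law has coefficients in $\Oc_L$. Let $\sigma\in\Gal(\overline L/L)$. Since $\sigma^{-1}$ preserves $\Lambda$ and fixes all ratios of periods, it acts on $\Lambda$ as multiplication by some $a\in R$. Let $c\in\ZZ_p^\times$ be the exponent by which $\sigma$ acts on $\mu_{p^\infty}(C)$. For $x\in G[p^n]$, \eqref{eq:galois} gives
\[ t_\lambda(\sigma x)=\sigma\bigl(t_{a\lambda}(x)\bigr)=t_{ca\lambda}(x)\qquad\text{for all }\lambda\in\Lambda. \]
By \eqref{eq:pairing}, $\sigma x$ is determined by $x$ and the class of $ca$ in $R/p^nR$. So $x$ has at most $p^{nd}$ conjugates over $L$.

Weierstrass preparation writes $[p^n]_G(X)/X$ as a unit times a monic polynomial $P_n\in\Oc_L[X]$ of degree $p^{nh}-1$, whose roots are the non-zero points of $G[p^n]$. The constant term of $P_n$ is $p^n$ times a unit, and each monic irreducible factor has constant term in the maximal ideal of $\Oc_L$. Hence there are at most $ne$ such factors, where $e$ is the absolute ramification index of $L$. Each has degree at most $p^{nd}$, so
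\[ p^{nh}-1\leq ne\,p^{nd}\qquad\text{for all }n\geq1. \]
This forces $d=h$.

\medskip\noindent\emph{The equality $d=h$ implies condition} (1).
Let $H$ be the formal group attached to $K$ by Theorem~\ref{thm:LT}. By Lemma~\ref{lem:hom}, $\Lambda_H$ is stable under $\Oc_K$. Thus $\Lambda_H[1/p]$ and $V$ are both $K$-lines in $C$, and there are $a\in C^\times$ and $m\geq0$ with
\[ p^m\Lambda_H\subset a\Lambda\subset\Lambda_H. \]
Lemma~\ref{lem:hom} gives homomorphisms $f:H\to G$ and $G\to H$, with derivatives $a$ and $p^m/a$, whose composite is $[p^m]_H$. So $f$ is an isogeny with kernel $N\subset H[p^m]$, and $L=K(N)$ is a finite extension of $\QQ_p$. The series
\[ u(X)=\prod_{\xi\in N}(X+_H\xi)\in X\Oc_L[[X]] \]
is invariant under $N$ and has Weierstrass degree $\#N$. By Lemma~\ref{lem:inv}, $u=\psi\circ f$ for some $\psi\in X\Oc_C[[X]]$, necessarily of Weierstrass degree one. So $\psi$ is a coordinate on $G$. In this coordinate the group law is $u\bigl(u^{-1}(X)+_Hu^{-1}(Y)\bigr)$, where $u^{-1}\in L[[X]]$ is the inverse under composition. Its coefficients therefore lie in $L\cap\Oc_C=\Oc_L$. Finally, $\QQ_p(\HT(G))=K\subset L$.
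\end{proof}

\begin{remark}
For a formal group, the transcendence statement $(1)\Rightarrow(2)$ does not use Lemma~\ref{lem:hom} or Theorem~\ref{thm:LT}. Its whole proof is the chain \eqref{eq:chain} and the count of the factors of $P_n$.
\end{remark}

\section{Generalizations}\label{sec:gen}

Our count needs the torsion points to be the roots of one polynomial, so it does not recover the higher-dimensional results of \cite{HK}. On the other hand, it works at a single finite level. It therefore also limits how well period ratios can be approximated by algebraic numbers. We keep the notation $\Lambda,V,R,K,d$ of the proof above.

\begin{proposition}
Let $L\subset C$ be complete and discretely valued, and let $G$ be a formal group of height $h$ over $\Oc_L$ without CM over $\Oc_C$, so that $d<h$. Let $\lambda_1,\dots,\lambda_h$ be a basis of $\Lambda$ and put $\tau_i=\lambda_i/\lambda_1$. There is a constant $\kappa>0$ such that
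\[ \max_i|\tau_i-\alpha_i|\geq\kappa\,e^{-1/(h-d)} \]
whenever $\alpha_1,\dots,\alpha_h$ lie in a finite extension $L'/L$ of absolute ramification index~$e$.
\end{proposition}

\begin{proof}
For $\gamma\in\End_{\QQ_p}(V)$ put $\delta(\gamma)=\max_i|\gamma\lambda_i-\tau_i\gamma\lambda_1|$. This seminorm vanishes exactly on $K$, so it is a norm on $\End_{\QQ_p}(V)/K$. In that space $\End_{\ZZ_p}(\Lambda)/R$ is a lattice. Hence there is $\kappa_0>0$ such that, for $\gamma\in\End_{\ZZ_p}(\Lambda)$ and $n\geq1$,
\[ \delta(\gamma)\leq\kappa_0p^{-n}\quad\Longrightarrow\quad\gamma\in R+p^n\End_{\ZZ_p}(\Lambda). \]

Let $\varepsilon=\max_i|\tau_i-\alpha_i|$, and suppose $\varepsilon\leq\kappa_0p^{-n}$. Every $\sigma\in\Gal(\overline L/L')$ has $\delta(\sigma)=|\lambda_1|\max_i|\sigma\tau_i-\tau_i|\leq\varepsilon$, so it acts on $\Lambda/p^n\Lambda$ as an element of $R$. As before, each point of $G[p^n]$ then has at most $p^{nd}$ conjugates over $L'$. The polynomial $P_n/P_{n-1}$, where $P_0=1$, has degree at least $p^{nh}/2$ and constant term $p$ times a unit. Counting its factors over $L'$ gives $p^{n(h-d)}\leq2e$.

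Taking the least $n$ for which this last inequality fails, we conclude that
\[ \varepsilon>\kappa_0p^{-n}\geq\kappa_0p^{-1}(2e)^{-1/(h-d)}.\qedhere \]
\end{proof}

\begin{thebibliography}{99}

\bibitem{CH} \textsc{Minhua Cheng and Sean Howe}, \textit{Hartl's dictionary and a transcendence characterization of equicharacteristic local shtukas with complex multiplication}. arXiv:2610.34822.

\bibitem{Coleman} \textsc{Robert F. Coleman}, \textit{Division values in local fields}. Invent. Math. {\bf53} (1979), 91--116.

\bibitem{Fargues} \textsc{Laurent Fargues}, \textit{Groupes analytiques rigides $p$-divisibles}. Math. Ann. {\bf374} (2019), 723--791.

\bibitem{Howe} \textsc{Sean Howe}, \textit{Transcendence of the Hodge-Tate filtration}. J. Th\'eor. Nombres Bordeaux {\bf30} (2018), 671--680. arXiv:1610.05242.

\bibitem{HK} \textsc{Sean Howe and Christian Klevdal}, \textit{Admissible pairs and $p$-adic Hodge structures I: Transcendence of the de Rham lattice}. arXiv:2308.11065.

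\bibitem{Lubin} \textsc{Jonathan Lubin}, \textit{Finite subgroups and isogenies of one-parameter formal Lie groups}. Ann. of Math. {\bf85} (1967), 296--302.

\bibitem{LT} \textsc{Jonathan Lubin and John Tate}, \textit{Formal complex multiplication in local fields}. Ann. of Math. {\bf81} (1965), 380--387.

\bibitem{Messing} \textsc{William Messing}, \textit{The crystals associated to Barsotti-Tate groups: with applications to abelian schemes}. Lecture Notes in Math. {\bf264}, Springer (1972).

\bibitem{ST} \textsc{Peter Schneider and Jeremy Teitelbaum}, \textit{$p$-adic Fourier theory}. Doc. Math. {\bf6} (2001), 447--481.

\bibitem{Schneider} \textsc{Theodor Schneider}, \textit{Arithmetische Untersuchungen elliptischer Integrale}. Math. Ann. {\bf113} (1937), 1--13.

\bibitem{SW} \textsc{Peter Scholze and Jared Weinstein}, \textit{Moduli of $p$-divisible groups}. Camb. J. Math. {\bf1} (2013), 145--237.

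\bibitem{Serre67} \textsc{Jean-Pierre Serre}, \textit{Sur les groupes de Galois attach\'es aux groupes $p$-divisibles}. Proc. Conf. Local Fields (Driebergen, 1966), Springer (1967), 118--131.

\bibitem{Serre79} \textsc{Jean-Pierre Serre}, \textit{Groupes alg\'ebriques associ\'es aux modules de Hodge-Tate}. Ast\'erisque {\bf65} (1979), 155--188.

\bibitem{Tate} \textsc{John Tate}, \textit{$p$-divisible groups}. Proc. Conf. Local Fields (Driebergen, 1966), Springer (1967), 158--183.

\end{thebibliography}

\end{document}
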